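# Levinson's theorem with embedded thresholds by rescaling one matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austen, Parra, Rennie and Richard proved a Levinson theorem for a discrete half-cylinder whose continuous spectrum changes multiplicity. Their proof uses resolvent expansions, a formula for the wave operators, pseudodifferential calculus and K-theory. We give a short, self-contained proof whose main step is the limit of one rescaled $N\times N$ matrix. It treats isolated eigenvalues, embedded eigenvalues and threshold resonances simultaneously. It also applies when thresholds coincide, and gives one formula for all cases.

## 1. Introduction

### The setting

Let $\mathbb N=\{0,1,2,\dots\}$, and let $A$ and $V$ be Hermitian $N\times N$ matrices. On $\ell^2(\mathbb N;\mathbb C^N)$ put $\Gamma\psi=\psi(0)$ and
$$
H_0=\Delta+A,\qquad H=H_0+\Gamma^*V\Gamma,\qquad
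(\Delta\psi)(n)=\begin{cases}\sqrt2\,\psi(1),&n=0,\\ \sqrt2\,\psi(0)+\psi(2),&n=1,\\ \psi(n-1)+\psi(n+1),&n\ge2.\end{cases}
$$
We use coordinates in an orthonormal eigenbasis $e_1,\dots,e_N$ of $A$, with eigenvalues $a_1,\dots,a_N$. Inner products are antilinear in the first argument.

At a real energy $\lambda$, channel $j$ is *open*, *at threshold* or *closed* according as $|\lambda-a_j|$ is less than, equal to or greater than $2$. Let $\mathcal T=\{a_j\pm2\}$ be the set of thresholds, and let $I=\bigcup_j(a_j-2,a_j+2)$. Put $b_j(\lambda)=\sqrt{4-(\lambda-a_j)^2}$ if $j$ is open, and $b_j(\lambda)=0$ otherwise. The cosine transform
$$
\hat\psi_j(\lambda)=\big(\pi b_j(\lambda)\big)^{-1/2}\Big(\psi_j(0)+\sqrt2\sum_{n\ge1}\psi_j(n)\cos n\omega\Big),\qquad \lambda=a_j+2\cos\omega,\quad 0<\omega<\pi,
$$
is unitary onto $\bigoplus_jL^2(a_j-2,a_j+2)$ and turns $H_0$ into multiplication by $\lambda$.

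Let $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$. In the above representation, $S=W_+^*W_-$ is multiplication by a matrix $S(\lambda)$ acting on the open channels. We use the version of $S(\lambda)$ that is continuous off a finite set (Lemma 4). The theorem relates three quantities.

- $\#\sigma_{\rm p}(H)$ is the number of eigenvalues of $H$, with multiplicity. It includes embedded eigenvalues and eigenvalues at thresholds.
- $s_j^\pm$ is the limit of $S_{jj}(\lambda)$ as $\lambda\to a_j\pm2$ from the side where $j$ is open.
- $\operatorname{Var}$ is the net number of clockwise turns of $\det S(\lambda)$, not counting jumps at thresholds. Precisely, write $\det S=e^{-2\pi i\varphi}$ with $\varphi$ continuous on each component of $I\setminus\mathcal T$, and add the increments of $\varphi$ over these components.

**Theorem.** *For all Hermitian $A$ and $V$, these quantities exist and are finite, and*
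$$
\#\sigma_{\rm p}(H)=N-\frac14\sum_{j,\pm}\big(1+s_j^\pm\big)+\operatorname{Var}.\tag{1}
$$
*If the $2N$ thresholds are distinct, then every $s_j^\pm$ equals $1$ or $-1$, and hence*
$$
\#\sigma_{\rm p}(H)=N-\frac{\#\{(j,\pm): s_j^\pm=1\}}2+\operatorname{Var}.\tag{2}
$$

### Previous results

Formula (2) is the main theorem of Austen, Parra, Rennie and Richard [1, Theorem 5.2]. In their model, $A$ is the adjacency matrix of an $N$-cycle with magnetic flux $\theta\in(0,\pi)$, and $V$ is a real potential on the cycle. Thus $a_j=2\cos\big((\theta+2\pi j)/N\big)$. These $N$ angles are distinct modulo $2\pi$. No sum of two of them, equal or not, lies in $2\pi\mathbb Z$, because $\theta\notin\pi\mathbb Z$. So the $a_j$ are distinct and lie in $(-2,2)$, and the $2N$ thresholds are distinct. Our theorem therefore contains theirs in full.

Nguyen, Parra and Richard [2] extended the result to $\theta\in\{0,\pi\}$, where thresholds can coincide. Their "intricate case", in which one channel closes as another opens, requires a larger algebra and a separate formula.

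These are the only proofs I know of. Both follow the topological method of Kellendonk and Richard [3]. They start from the resolvent expansions, continuity theorems and wave operator formula of Nguyen, Richard and Tiedra de Aldecoa [4]. They then place $W_-$ in a $C^*$-algebra, compute its quotient by the compact operators, and apply an index theorem.

When all channels have the same thresholds, direct proofs by the argument principle are known for related models. See Childs and Gosset [5], Aktosun and Weder [6], and Ballesteros, Franco Córdova and Schulz-Baldes [7]. Those models have no embedded thresholds.

### What is new

The proof below uses no result of [1], [2] or [4]. Their threshold analysis and operator algebras are replaced by one limit of finite matrices (Lemma 3). The proof also yields the single formula (1) for arbitrary $A$ and $V$, with no distinction of cases.

The other ingredients are standard, and we prove them too. The phase in Lemma 2 is the trace of the argument of a dissipative matrix, as used for the spectral shift function by Gesztesy, Makarov and Naboko [8]. Lemma 4 is the stationary formula for $S$ together with the Birman–Krein identity, essentially in the form given by Behrndt, Malamud and Neidhardt [9]. The separation of resonances from eigenvectors inside a kernel is familiar from threshold theory [5, 10].

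## 2. The matrix $F$ and its phase

For $\operatorname{Im}w\ge0$ let $k(w)=\sqrt{w-2}\,\sqrt{w+2}$, with principal square roots. This function is continuous, and for real $w$,
$$
k(w)=i\sqrt{4-w^2}\quad(|w|\le2),\qquad k(w)=\operatorname{sgn}(w)\sqrt{w^2-4}\quad(|w|\ge2).
$$
Define
$$
k_j(z)=k(z-a_j),\qquad K=\operatorname{diag}(k_j),\qquad B=\operatorname{diag}(b_j),\qquad F(z)=K(z)-V.
$$
A matrix $X$ is *dissipative* if $(X-X^*)/2i\ge0$. For real $\lambda$ we have $F-F^*=2iB$, so $F(\lambda)$ is dissipative.

**Lemma 1.** *If $\operatorname{Im}z>0$, then $\Gamma(H-z)^{-1}\Gamma^*=-F(z)^{-1}$. If $\tau$ is real, then $\Gamma$ maps $\ker(H-\tau)$ bijectively onto*
$$
\{x\in\ker F(\tau):\ x_j=0\text{ unless $j$ is closed at }\tau\}.
$$

*Proof.* The equations $((H-z)\psi)(n)=0$ for $n\ge1$ say that each sequence $u=(\sqrt2\psi_j(0),\psi_j(1),\psi_j(2),\dots)$ solves
$$
u(n-1)+u(n+1)=(z-a_j)u(n).
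$$
If $z-a_j\in[-2,2]$, the only $\ell^2$ solution is zero. Otherwise the $\ell^2$ solutions are the multiples of $\zeta_j^n$, where $\zeta_j=\frac12(z-a_j-k_j(z))$ is the characteristic root of modulus less than $1$.

An $\ell^2$ solution $\psi$ is therefore determined by $x=\psi(0)$. The vector $x$ is arbitrary, except that $x_j=0$ when $z-a_j\in[-2,2]$. At $n=0$,
$$
((H-z)\psi)_j(0)=(2\zeta_j+a_j-z)x_j+(Vx)_j=-(F(z)x)_j.
$$
Hence $(H-z)\psi=-\Gamma^*F(z)x$, which gives both claims. ∎

The eigenvalues $\mu$ of an invertible dissipative matrix $X$ are nonzero and lie in the closed upper half-plane. Counting them with algebraic multiplicity, define the *phase*
$$
\nu(X)=\frac1\pi\sum_\mu\arg\mu,\qquad \arg\mu\in[0,\pi].
$$
The phase is continuous on the set of invertible dissipative matrices and additive over direct sums. It satisfies $e^{i\pi\nu(X)}=\det X/|\det X|$. For Hermitian $X$ it is the number of negative eigenvalues. Sylvester's law of inertia extends to it as follows.

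**Lemma 2.** *If $D$ is positive definite, then $\nu(DXD)=\nu(X)$.*

*Proof.* The matrices $D^tXD^t$, $0\le t\le1$, are invertible and dissipative, and their determinants all have the same argument. So $\nu(D^tXD^t)$ is continuous in $t$ and constant modulo $2$. It is therefore constant. ∎

Put $\xi(\lambda)=\nu(F(\lambda))$ wherever $F(\lambda)$ is invertible. This function goes from $N$ at $-\infty$ to $0$ at $+\infty$. We will see that its jumps count eigenvalues and resonances, and that its continuous change is $\operatorname{Var}$.

## 3. The rescaling

Fix any $\tau\in\mathbb R$. If $F(\tau)x=0$, then
$$
\langle x,B(\tau)x\rangle=\operatorname{Im}\langle x,F(\tau)x\rangle=0.
$$
So $x$ vanishes in the open channels, and $F(\tau)^*x=(F(\tau)-2iB(\tau))x=0$. Thus $\ker F(\tau)$ reduces $F(\tau)$. Split $\mathbb C^N=E_0\oplus E_1\oplus E_2$ orthogonally, where
$$
\begin{aligned}
E_0&=(\ker F(\tau))^\perp,\\
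E_2&=\{x\in\ker F(\tau):x_j=0\text{ for every $j$ at threshold}\},\\
E_1&=\ker F(\tau)\ominus E_2.
\end{aligned}
$$
Put $r(\tau)=\dim E_1$ and $m(\tau)=\dim E_2$. By Lemma 1,
$$
m(\tau)=\dim\ker(H-\tau).
$$
Every nonzero vector of $E_1$ has a nonzero component in a channel at threshold. So $r(\tau)$, the number of resonances at $\tau$, is at most the number of such channels.

**Lemma 3.** *$F(\lambda)$ is invertible for all real $\lambda\ne\tau$ near $\tau$, and the one-sided limits of $\xi$ exist and satisfy*
$$
\xi(\tau-)-\xi(\tau+)=m(\tau)+\tfrac12r(\tau).\tag{3}
$$
*For each $j$ at threshold, the limit $\rho_j(\tau)=\lim_{\lambda\to\tau}k_j(\lambda)\,(F(\lambda)^{-1})_{jj}$ exists, and*
$$
\sum_{j\text{ at threshold}}\rho_j(\tau)=r(\tau).\tag{4}
$$

*Proof.* Define two diagonal matrices $C$ and $M$ by
$$
C_{jj}=\begin{cases}2,&\tau=a_j+2,\\ 2i,&\tau=a_j-2,\\ 0,&\text{otherwise},\end{cases}
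\qquad\qquad
M_{jj}=\begin{cases}0,&j\text{ at threshold},\\ k_j'(\tau),&\text{otherwise}.\end{cases}
$$
Put $\sigma_+=1$ and $\sigma_-=i$. For $\lambda=\tau\pm\varepsilon^4$ and $\varepsilon\downarrow0$, the definition of $k$ gives
$$
F(\lambda)=F(\tau)+\sigma_\pm\varepsilon^2C\pm\varepsilon^4M+O(\varepsilon^6).\tag{5}
$$

Let $Q_p$ be the orthogonal projection onto $E_p$, and set
$$
D=Q_0+\varepsilon^{-1}Q_1+\varepsilon^{-2}Q_2.
$$
Multiply (5) by $D$ on both sides. We have $DF(\tau)D=F(\tau)$. Since $CQ_2=Q_2C=0$, we have $\varepsilon^2DCD\to Q_1CQ_1$. Since $\varepsilon^2D\to Q_2$, we have $\varepsilon^4DMD\to Q_2MQ_2$, and the error term becomes $O(\varepsilon^2)$. Therefore
$$
D\,F(\tau\pm\varepsilon^4)\,D\ \longrightarrow\ F_0\oplus\sigma_\pm C_1\oplus(\pm M_2),\tag{6}
$$
where $F_0$, $C_1$ and $M_2$ are the compressions of $F(\tau)$, $C$ and $M$ to $E_0$, $E_1$ and $E_2$ respectively.

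All three blocks are invertible:

- $F_0$ is invertible because $\ker F(\tau)$ reduces $F(\tau)$.
- For $0\ne x\in E_1$, the number $\langle x,Cx\rangle=\sum_jC_{jj}|x_j|^2$ is nonzero and has argument in $[0,\pi/2]$. The same is then true of every eigenvalue of $C_1$.
- Vectors in $E_2$ are supported in the closed channels, where $k_j'(\tau)>0$. So $M_2$ is positive definite.

Hence $F(\lambda)$ is invertible for small $\varepsilon>0$. By Lemma 2 and the continuity of $\nu$,
$$
\xi(\tau\pm)=\nu(F_0)+\nu(\sigma_\pm C_1)+\nu(\pm M_2).
$$
Multiplication by $i$ adds $\pi/2$ to the argument of each eigenvalue of $C_1$, so $\nu(iC_1)-\nu(C_1)=r(\tau)/2$. Also $\nu(-M_2)-\nu(M_2)=m(\tau)$. This proves (3).

Now let $j$ be at threshold. Then $Q_2e_j=0$, so $\varepsilon De_j\to Q_1e_j$. Also $\varepsilon^{-2}k_j(\lambda)\to\sigma_\pm C_{jj}$. By (6),
$$
k_j\,(F^{-1})_{jj}=\varepsilon^{-2}k_j\,\big\langle\varepsilon De_j,\,(DFD)^{-1}\varepsilon De_j\big\rangle\ \longrightarrow\ C_{jj}\,\big\langle e_j,\,Q_1C_1^{-1}Q_1e_j\big\rangle.
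$$
The factor $\sigma_\pm$ has cancelled, so the limit is the same from both sides. The sum of these limits is $\operatorname{tr}(CQ_1C_1^{-1}Q_1)=\operatorname{tr}(C_1C_1^{-1})=r(\tau)$. This proves (4). ∎

The matrix $F(\lambda)$ is invertible for large $|\lambda|$, and by Lemma 3 the real zeros of $\det F$ have no accumulation point. So the set
$$
\Sigma=\mathcal T\cup\{\lambda\in\mathbb R:\det F(\lambda)=0\}
$$
is finite. By Lemma 1 it contains all eigenvalues of $H$, so $\#\sigma_{\rm p}(H)=\sum_{\tau\in\Sigma}m(\tau)$ is finite.

## 4. The scattering matrix

**Lemma 4.** *The wave operators exist. For $\lambda\in I\setminus\Sigma$, let $n(\lambda)$ be the number of open channels. Then*
$$
S(\lambda)=-1+2iB^{1/2}F^{-1}B^{1/2}\quad\text{on the open channels},\tag{7}
$$
$$
\det S(\lambda)=(-1)^{n(\lambda)}e^{-2\pi i\xi(\lambda)}.\tag{8}
$$

*Proof.* Formula (7) follows from the usual time-dependent computation. Let $\gamma(\lambda)$ be diagonal, with entries $(\pi b_j)^{-1/2}$ in the open channels and $0$ elsewhere. Take $f,g$ such that $\hat f,\hat g$, extended by zero, are smooth and compactly supported in $\mathbb R\setminus\Sigma$. Such vectors are dense. The function
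$$
u_f(t)=\Gamma e^{-itH_0}f=\int e^{-it\lambda}\gamma\hat f\,d\lambda
$$
decays rapidly. Integrating the derivative of $e^{isH}e^{-isH_0}f$ shows that $W_\pm$ exist and that
$$
W_\pm f=f+i\int_0^{\pm\infty}e^{isH}\Gamma^*Vu_f(s)\,ds.\tag{9}
$$
Apply (9) to $e^{-itH_0}f$, and use $W_-e^{-itH_0}=e^{-itH}W_-$. Since $i\int_0^\infty e^{-is(H-z)}ds=(H-z)^{-1}$ for $\operatorname{Im}z>0$, Lemma 1 gives
$$
\begin{aligned}
\Gamma e^{-itH}W_-f&=u_f(t)-\lim_{\delta\downarrow0}\,i\int_0^\infty e^{-\delta s}\,\Gamma e^{-isH}\Gamma^*Vu_f(t-s)\,ds\\
&=\lim_{\delta\downarrow0}\int e^{-it\lambda}\big(1+F(\lambda+i\delta)^{-1}V\big)\gamma\hat f\,d\lambda
=\int e^{-it\lambda}F^{-1}K\gamma\hat f\,d\lambda.
\end{aligned}
$$
The last step holds because $F(\lambda+i\delta)^{-1}\to F(\lambda)^{-1}$ uniformly on the support of $\hat f$. By (9) and Plancherel's theorem,
$$
\begin{aligned}
\langle g,(S-1)f\rangle&=\langle(W_+-W_-)g,W_-f\rangle=-i\int_{\mathbb R}\big\langle Vu_g(t),\Gamma e^{-itH}W_-f\big\rangle\,dt\\
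&=-2\pi i\int\big\langle\hat g,\gamma VF^{-1}K\gamma\hat f\big\rangle\,d\lambda.
\end{aligned}
$$
Now $VF^{-1}K=KF^{-1}K-K$ and $\gamma K=K\gamma=i\pi^{-1/2}B^{1/2}$. So $S(\lambda)-1=2iB^{1/2}F^{-1}B^{1/2}-2$ on the open channels, which is (7).

The matrix $1-2iB^{1/2}F^{-1}B^{1/2}$ on $\mathbb C^N$ is thus the direct sum of $-S(\lambda)$ and an identity matrix. Its determinant is
$$
\det(1-2iBF^{-1})=\det(F^*F^{-1})=e^{-2\pi i\xi},
$$
which proves (8). ∎

## 5. Proof of the theorem

**Threshold values.** In an open channel $k_j=ib_j$, so (7) gives $1+S_{jj}=2k_j(F^{-1})_{jj}$. By Lemma 3, the limit $s_j^\pm$ exists and $1+s_j^\pm=2\rho_j(a_j\pm2)$. Summing (4) over $\tau$ gives
$$
\sum_{\tau\in\Sigma}r(\tau)=\frac12\sum_{j,\pm}\big(1+s_j^\pm\big).\tag{10}
$$
If $j$ is the only channel at threshold at $\tau=a_j\pm2$, then $r(\tau)\in\{0,1\}$, and so $s_j^\pm=2r(\tau)-1\in\{-1,1\}$.

**The continuous change of $\xi$.** On each component of $\mathbb R\setminus\Sigma$, the function $\xi$ is continuous. It has one-sided limits at the points of $\Sigma$. At a point of $\Sigma\setminus\mathcal T$ we have $r=0$, so the jump (3) is an integer. By (8), $\det S$ therefore extends continuously to $I\setminus\mathcal T$, and $\varphi-\xi$ is constant on each component of $I\setminus\Sigma$.

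On the remaining components of $\mathbb R\setminus\Sigma$, the matrix $F$ is Hermitian, so $\xi$ is integer-valued and hence constant. Thus $\operatorname{Var}$ exists and equals the sum of the increments of $\xi$ over all components of $\mathbb R\setminus\Sigma$.

**The total change of $\xi$.** The matrix $F(\lambda)$ is negative definite near $-\infty$ and positive definite near $+\infty$. So $\xi$ goes from $N$ to $0$. Adding its continuous increments and its jumps (3), we obtain
$$
-N=\operatorname{Var}-\sum_{\tau\in\Sigma}\Big(m(\tau)+\tfrac12r(\tau)\Big).
$$
Since $\sum_\tau m(\tau)=\#\sigma_{\rm p}(H)$, equation (10) turns this into (1). When the thresholds are distinct, each $1+s_j^\pm$ is $0$ or $2$, and (2) follows. ∎

## 6. Relation to the earlier formulations

**The index form.** In [1], formula (2) is read as an equality between a Fredholm index and a winding number. That equality also follows from our proof.

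Assume that the thresholds are distinct, and put $\det S=1$ outside $I$. Then (8) holds on all of $\mathbb R\setminus\Sigma$. By (3) and (8), $\det S$ is multiplied by $(-1)^{1+r(\tau)}=s_j^\pm$ on crossing $\tau=a_j\pm2$. Inserting a clockwise half-turn at each threshold with $s_j^\pm=-1$ therefore produces a closed continuous loop. This is the loop used in [1, §5], where it arises as the determinant of the symbol of $W_-$. Its clockwise winding number is
$$
\operatorname{Var}+\tfrac12\#\{(j,\pm):s_j^\pm=-1\},
$$
which equals $\#\sigma_{\rm p}(H)$ by (2).

On the other side, $H_0$ is absolutely continuous and $H-H_0$ has finite rank. By the Kato–Rosenblum theorem [11, Theorem X.4.4], $W_-$ is an isometry onto the absolutely continuous subspace of $H$. The range of $\Gamma^*$ is cyclic for $H$, since $H$ is block tridiagonal with invertible off-diagonal blocks. Moreover, $\Gamma(H-z)^{-1}\Gamma^*=-F(z)^{-1}$ extends continuously to $\mathbb R\setminus\Sigma$. By Stone's formula, the singular spectrum of $H$ lies in the finite set $\Sigma$. So the cokernel of $W_-$ is spanned by the eigenvectors of $H$, and the winding number equals $-\operatorname{index}W_-$.

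We do not reprove the wave operator formula of [4], or the description in [1] of the $C^*$-algebra and its K-groups. Those results are of independent interest, but neither (2) nor this index identity needs them.

**Coinciding thresholds.** Formula (1) also accounts for the corrections listed in [2]. Let $\mathfrak s$ be the threshold value of the block of $S$ belonging to one eigenvalue of $A$. Its contribution to (1) is $-\frac14\operatorname{tr}(1+\mathfrak s)$. For a $2\times2$ block this is $0$, $-\frac12$ or $-1$ according as $\mathfrak s$ is minus the identity, traceless or the identity. In the intricate case, the two channels that meet at energy $0$ have threshold values $i$ and $-i$. Together they contribute $-\frac12$, which is the additional term found in [2].
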